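\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Complex transversality and weighted homogeneity]{Complex transversality to the link and weighted homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
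We show that an irreducible complex analytic germ of dimension at least two is weighted homogeneous exactly when, in suitable coordinates, the complex orbits of some holomorphic vector field are transversal to one small link. No restriction is placed on the codimension or the singular locus, and the field need not vanish at the origin. The same holds for reducible hypersurfaces of dimension at least two. For arbitrary reduced germs, we remove the hypotheses of vanishing and of outward pointing from the real transversality criterion of Machado and Seade. The proof treats the field as an elliptic Toeplitz operator, shows that its index is zero, and takes its generalized eigenfunctions as coordinates.
\end{abstract}
\maketitle

\section{The criterion}

A holomorphic vector field can be transversal to the link of a singularity in two senses: its real trajectories may cross the link, or only its complex orbits may do so. Machado and Seade \cite{MS2} characterized weighted homogeneous germs by a condition of the first kind. We show that, for irreducible germs of dimension at least two, the second and weaker condition is enough.

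Let $(X,0)\subset(\C^N,0)$ be a reduced germ of positive dimension. It is \emph{weighted homogeneous} if it is isomorphic to a germ defined by polynomials that are homogeneous for one system of positive integer weights. By a vector field on $X$ we mean a derivation $v$ of $\OO_X$. Its \emph{linear part} at a zero $p$ is its action on $\m_p/\m_p^2$, where $\m_p\subset\OO_{X,p}$ is the maximal ideal. Half-planes in $\C$ are always bounded by a line through $0$.

Let $B_r$ and $S_r$ be the open ball and the sphere of radius $r$ about $0$, and put $W_r=X\cap B_r$ and $L_r=X\cap S_r$. The link $L_\varepsilon$ is \emph{small} if $\varepsilon<\varepsilon_0$, where $\varepsilon_0$, fixed in Section~\ref{sec:symbol}, depends on $X\subset\C^N$ and not on any vector field. For a field $v$ defined near $X\cap\overline B_\varepsilon$, set
\[
 \alpha=v\Bigl(\sum_i|z_i|^2\Bigr)=\sum_i v(z_i)\,\bar z_i .
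\]
We call $v$ \emph{real transversal} to $L_\varepsilon$ if $\re\alpha$ has no zero on $L_\varepsilon$, and \emph{complex transversal} if $\alpha$ has no zero on $L_\varepsilon$. Singular points of the link are included in both conditions. The second is the usual transversality of the foliation defined by $v$ to the sphere, and it is unchanged when $v$ is multiplied by a nowhere vanishing function.

\begin{theorem}\label{thm:main}
Let $(X,0)$ be a reduced complex analytic germ of positive dimension. Consider the following conditions:
\begin{enumerate}
\item\label{item:wh} The germ is weighted homogeneous.
\item\label{item:real} In some embedding, a holomorphic vector field on $X$ is real transversal to one small link.
\item\label{item:complex} In some embedding, a holomorphic vector field on $X$ is complex transversal to one small link.
\end{enumerate}
Conditions \eqref{item:wh} and \eqref{item:real} are always equivalent. If $\dim X\ge2$ and $X$ is irreducible or a hypersurface, all three are equivalent. In general, \eqref{item:complex} implies that every irreducible component of dimension at least two is weighted homogeneous.
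\end{theorem}

Neither restriction in the implication \eqref{item:complex}$\Rightarrow$\eqref{item:wh} can be dropped. Liu and Zhang showed that it fails for the plane branch $(t^4,t^6+t^7)$ \cite[Proposition~9.1]{LZ2}. Example~\ref{ex:hexagon} shows that it fails for a reducible surface with connected link.

Theorem~\ref{thm:main} follows from a description of the field itself. Each one-dimensional irreducible component of $X$ meets $S_\varepsilon$ in a circle. We call a complex transversal field \emph{untwisted} if $\alpha$ has winding number zero on each of these circles. This is automatic if $X$ has no such component, and also if the field is real transversal.

\begin{theorem}\label{thm:field}
Let $(X,0)\subset(\C^N,0)$ be a reduced germ of positive dimension, and let $v$ be complex transversal to a small link $L_\varepsilon$ and untwisted.
\begin{enumerate}
\item[(a)] The field has exactly one zero $p$ in $X\cap\overline B_\varepsilon$, and $(X,p)\cong(X,0)$.
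\item[(b)] Each of the eigenvalues $\lambda_1,\ldots,\lambda_m$ of its linear part at $p$, listed with multiplicity, is a positive multiple of a value of $\alpha$ on $L_\varepsilon$.
\item[(c)] There is an embedding $(w_1,\ldots,w_m):(X,p)\to(\C^m,0)$ in which $\sum_i\ell(\lambda_i)w_i\partial_{w_i}$ is tangent to $X$ for every $\R$-linear map $\ell:\C\to\C$.
\item[(d)] For each irreducible component $Z$ of $(X,p)$, the $\lambda_i$ with $w_i|_Z\not\equiv0$ lie in an open half-plane. If $v$ is real transversal, they all lie in the right half-plane or all lie in the left half-plane.
\end{enumerate}
\end{theorem}

The real criterion was conjectured for isolated hypersurface singularities by Machado and Seade \cite{MS1}, who proved it in odd dimension. Liu and Zhang settled the conjecture \cite{LZ1,LZ2}. The closest earlier result is \cite[Theorem~1]{MS2}, which gives \eqref{item:real}$\Rightarrow$\eqref{item:wh} for all reduced germs, provided that the field vanishes at $0$ and that either it points outward or the link is connected. The proofs in \cite{LZ1,LZ2,MS2} use a contracting real flow, which ties them to the theorems of Favre and Ruggiero \cite{FR} and Morvan \cite{Morvan} on contracting automorphisms. Complex transversality supplies no such flow, since the argument of $\alpha$ may take every value on the link. It has been studied mainly for $X=\C^N$, $N\ge2$. There Douady and Ito showed that the field has a single zero, with spectrum in an open half-plane \cite{Ito}, and Brunella treated strongly convex domains \cite{Brunella}. Theorem~\ref{thm:field} extends this conclusion of Douady and Ito to singular germs.

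The proof has four steps. We first show that a $K$-theory class built from $\alpha$ and a free resolution of $\OO_X$ vanishes; this is where curves are exceptional. The tools are Mumford's negative definiteness theorem \cite{Mumford} and Adams operations with supports, used as by Gillet and Soul\'e \cite{GS}. We then recognize that class as the symbol of a complex of Toeplitz operators, following Boutet de Monvel's view of holomorphic differential operators \cite{BdM}, and deduce that $v$ has a compact resolvent. The third step lifts eigenvectors from jets to functions. The idea of comparing a compact operator with its action on jets is taken from \cite{MS2}, where the operator is composition with the flow. The last step, from positive real weights to a grading, also follows \cite{MS2}.

\section{From curves to the symbol class}\label{sec:symbol}

Write $(X,0)\cong(X'\times\C^k,0)$ with $k$ maximal, and let $Y\subset X$ correspond to $\{0\}\times\C^k$. Every field on $(X',0)$ vanishes at $0$, for otherwise its flow would split off another factor $\C$; compare \cite{Rossi}. Hence a field on $X$, defined near any point of $Y$, is tangent to $Y$: its $X'$-component on a slice $X'\times\{y\}$ is a field on $(X',0)$.

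Choose $\varepsilon_0$ so that this product structure is valid on $W_{\varepsilon_0}$, and so that $\OO_X$ has on $B_{\varepsilon_0}$ a finite resolution $(E,d)$ by free sheaves of finite rank, with $E_0=\OO$. We also require the usual consequences of the local conic structure for $0<r\le\varepsilon_0$:
\begin{itemize}
\item $X\cap\overline B_r$ is the cone over $L_r$, compatibly with the radius, with $Y$, and with the irreducible components of the germ;
\item these components meet $B_r$ in the irreducible components of $W_r$;
\item $Y$ is transversal to $S_r$, and $Y\cap\overline B_r$ is diffeomorphic to a closed ball.
\end{itemize}
Finally, we take $\varepsilon_0$ small enough for each irreducible component of $X$ as well. A point $y\in Y\cap B_r$ then lies on every irreducible component of $W_r$, and $(X,y)\cong(X,0)$.

Until the end of Section~\ref{sec:spectrum}, $v$ is as in Theorem~\ref{thm:field}. Choose $R\in(\varepsilon,\varepsilon_0)$ such that $v$ is defined on $W_R$ and complex transversal to $L_r$ for $\varepsilon\le r<R$. It is untwisted on all these links. By Cartan's Theorem~B, the functions $v(z_i)$ extend to functions $v_i\in\OO(B_R)$. We put $\tilde v=\sum_iv_i\partial_{z_i}$ and extend $\alpha$ to $B_R$ as $\sum_iv_i\bar z_i$. In this section, the homology and cohomology of spaces have rational coefficients.

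\begin{lemma}\label{lem:curve}
If an irreducible curve germ $(C,0)\subset(X,0)$ is not a component of $X$, its link is homologous to zero in the link of $X$.
\end{lemma}

\begin{proof}
The curve lies in a component of dimension at least two, hence in an irreducible surface germ $Z\subset X$. Resolve the normalization of $Z$, and let $M$ be the preimage of a sufficiently small closed ball. This is a compact oriented $4$-manifold with boundary, which retracts onto the fiber over $0$. Its intersection form is negative definite \cite{Mumford}. Thus $H_2(M)\to H_2(M,\partial M)$ is an isomorphism, and the boundary map $H_2(M,\partial M)\to H_1(\partial M)$ is zero. The boundary of a branch of the strict transform of $C$ is therefore homologous to zero in $\partial M$. Its image in the link of $X$ is a positive multiple of the link of $C$.
\end{proof}

\begin{lemma}\label{lem:zero}
The field $v$ has a zero $p\in Y\cap B_\varepsilon$.
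\end{lemma}

\begin{proof}
If $k=0$, take $p=0$. Otherwise $\alpha$ has a continuous logarithm $g$ on the sphere $Y\cap S_\varepsilon$. Indeed, for $k\ge2$ this sphere is simply connected. For $k=1$ the winding number is zero, by hypothesis if $Y$ is a component of $X$, and by Lemma~\ref{lem:curve} if it is not. Extend $g$ continuously to the ball $Y\cap\overline B_\varepsilon$. The continuous tangent field $e^{-g}v$ points outward along the boundary of this ball, so it has a zero inside.
\end{proof}

We recall the facts about Chern characters that we need. For a closed subset $Z$ of a manifold $M$, possibly with boundary, write $H_Z^*(M)=H^*(M,M\setminus Z)$. A bounded complex $F$ of complex vector bundles on $M$, exact outside $Z$, has a class in $K(M,M\setminus Z)$ and Chern character components $\ch_j(F)\in H_Z^{2j}(M)$. The Chern character is natural in $(M,Z)$, additive on short exact sequences, and multiplicative on tensor products \cite{AH,Iversen}. Let $\Sym^2F$ and $\Alt^2F$ be the invariant and anti-invariant parts of $F\otimes F$ under the interchange of factors, taken with the Koszul sign. Their difference represents the Adams operation $\psi^2$ on the class of $F$ \cite{Atiyah}, so
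\begin{equation}\label{eq:adams}
 \ch_j(\Sym^2F)-\ch_j(\Alt^2F)=2^j\ch_j(F).
\end{equation}

Regard $E$ as a complex of trivial bundles, exact outside $X$. Let $\sigma$ be the mapping cone of multiplication by $\alpha$ on $E$, that is, the tensor product of $E$ with the two-term complex $\alpha:\C\to\C$. It is exact outside $X\cap\{\alpha=0\}$, and in particular on $S_r$ for $\varepsilon\le r<R$.

\begin{lemma}\label{lem:symbol}
For $\varepsilon\le r<R$, the class of $\sigma$ in $K(\overline B_r,S_r)$ is zero.
\end{lemma}

\begin{proof}
For $t\le\varepsilon_0$, Alexander duality and the conic structure give
\[
 H_X^{2N-2}(B_t)\cong H_2(X\cap\overline B_t,L_t)\cong H_1(L_t).
\]
These isomorphisms are compatible with inclusions of germs, and restriction to a smaller ball is an isomorphism. Denote this group by $\Gamma$. Let $X_1$ be the union of the one-dimensional components of $X$, and let $\Gamma_1\subset\Gamma$ be the image of $H^{2N-2}_{X_1}(B_t)$. We first prove that
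\begin{equation}\label{eq:support}
 \ch_{N-1}(E)\in\Gamma_1 .
\end{equation}

A bounded complex $F$ of finite free $\OO_{\C^N,0}$-modules with homology supported in $X$ defines a complex of bundles on some ball, hence an element $\tau(F)=\ch_{N-1}(F)\in\Gamma$. This element is additive in $F$ and vanishes if $F$ is acyclic. As $\OO_{\C^N,0}$ is regular, $\tau(F)$ depends only on the class $[F]=\sum_i(-1)^i[H_i(F)]$ in the Grothendieck group of finite modules supported in $X$ \cite[\S1]{GS}. That group is generated by the classes $[\OO_Z]$ of irreducible germs $Z\subset X$. We show that $\tau(\OO_Z)\in\Gamma_1$ by induction on $n=\dim Z$.

The class $\tau(\OO_Z)$ comes from the first homology of the link of $Z$. So it is zero if $n=0$. If $n=1$, either $Z\subset X_1$, or the class is zero by Lemma~\ref{lem:curve}. Let $n\ge2$, and let $F$ be a finite free resolution of $\OO_Z$. After localization at the prime ideal of $Z$, the complex $F$ is homotopy equivalent to the Koszul complex of a regular system of $h=N-n$ parameters, with generators $e_1,\ldots,e_h$ in degree one. The homology of the tensor square of this Koszul complex is the exterior algebra, over the residue field, on the $h$ classes $e_j\otimes1-1\otimes e_j$. The interchange acts on its part of degree $i$ by $(-1)^i$. Since $\sum_i\binom hi=2^h$, we obtain
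\[
 [\Sym^2F]-[\Alt^2F]=2^{N-n}[\OO_Z]+\sum_{Z'\subsetneq Z}n_{Z'}[\OO_{Z'}]
\]
with finitely many nonzero integers $n_{Z'}$. By \eqref{eq:adams} and the induction hypothesis,
\[
 (2^{N-1}-2^{N-n})\,\tau(\OO_Z)\in\Gamma_1 .
\]
The coefficient is nonzero, which completes the proof of \eqref{eq:support}.

The Chern character of $\alpha:\C\to\C$ is the pullback $\alpha^*\theta$ of a class $\theta\in H^*(\C,\C\setminus0)$, which necessarily has degree two. Hence $\ch_N(\sigma)=\ch_{N-1}(E)\smile\alpha^*\theta$. Because $v$ is untwisted, $\alpha$ has a continuous logarithm on an open neighborhood $U$ of $X_1\cap S_r$ in $S_r$. By \eqref{eq:support}, the image of $\ch_N(\sigma)$ in $H^{2N}(\overline B_r,S_r)$ is the product of a class in $H^{2N-2}(\overline B_r,S_r\setminus X_1)$ with
\[
 \alpha^*\theta\in H^2(\overline B_r,U)\cong H^1(U).
\]
The latter class vanishes by the choice of $U$. The lemma follows, since $\ch_N$ is injective on $K(\overline B_r,S_r)\cong\Z$.
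\end{proof}

\section{From the symbol class to a compact resolvent}

Let $\HH^0$ be the Hardy space of the unit ball, and let $\Lambda=N+\sum_iz_i\partial_{z_i}$. For $t\ge0$, put $\HH^t=\Lambda^{-t}\HH^0$, with norm $\|\Lambda^tu\|_{\HH^0}$. This is the space of Hardy functions whose boundary values lie in the Sobolev space of order $t$ of the sphere. As the sphere has dimension $2N-1$, the space $\HH^N$ is closed under multiplication. The inclusion $\HH^N\subset\HH^{N-1}$ is compact.

For a continuous function $g$ on $S_1$, the Toeplitz operator $T_g$ on $\HH^0$ is multiplication by $g$ followed by orthogonal projection. By Coburn's theorem \cite{Coburn}, $g\mapsto T_g$ is a $*$-homomorphism modulo compact operators. Consequently, if $g:S_1\to GL_n(\C)$ is continuous, any compact perturbation of $T_g$ is Fredholm. Its index is invariant under homotopy and stabilization of $g$, so it is zero when $g$ represents zero in $K^1(S_1)\cong K(\overline B_1,S_1)$.

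Write $\equiv$ for equality modulo compact operators on $\HH^0$. For $g$ holomorphic near $\overline B_1$ and $t\ge0$, we have
\begin{equation}\label{eq:toeplitz}
 \Lambda^tg\Lambda^{-t}\equiv T_g,\qquad
 \Lambda^{N-1}\partial_{z_i}\Lambda^{-N}\equiv T_{\bar z_i}.
\end{equation}
Indeed, if a bounded operator $T$ shifts degrees by $j\ge-1$, then
\[
 \Lambda^tT\Lambda^{-t}-T=T\bigl((1+j\Lambda^{-1})^t-1\bigr)
\]
is compact, with norm at most $(2+j)^t\|T\|$. The first relation follows by summing over the homogeneous parts of $g$, whose supremum norms decay geometrically. The same estimate shows that multiplication by $g(\kappa z)$ on $\HH^t$ is norm continuous in $\kappa$ near $1$. For the second relation, the formula $\|z^a\|^2=(N-1)!\,a!/(N-1+|a|)!$ gives $\partial_{z_i}=\Lambda T_{\bar z_i}$, and we take $T=T_{\bar z_i}$.

We define $\HH^t(B_r)$ by rescaling, and we let $\HH^t(W_r)\subset\OO(W_r)$ be the space of restrictions to $W_r$, with the quotient Hilbert norm. For $r<R$, the field $v$ maps $\HH^N(W_r)$ boundedly to $\HH^{N-1}(W_r)$.

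\begin{lemma}\label{lem:resolvent}
There are $r\in(\varepsilon,R)$ and $c\in\C$ such that
\[
 v-c:\HH^N(W_r)\longrightarrow\HH^{N-1}(W_r)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $p$ be the zero given by Lemma~\ref{lem:zero}. Choose $c$ outside the countable set of eigenvalues of $v$ on the algebras $\OO_{X,p}/\m_p^j$, $j\ge1$. A solution of $vu=cu$ on $W_r$ has zero germ at $p$, by Krull's intersection theorem. Every irreducible component of $W_r$ contains $p$, so $u=0$. Thus $v-c$ is injective on $\OO(W_r)$ for all $r\in(\varepsilon,R)$.

Next we lift $v$ to a chain map $D$ of $E$ over $B_R$, of the form $D_j=\tilde v+M_j$, where $\tilde v$ acts componentwise and $M_j$ is a holomorphic matrix. Take $M_0=0$. Given $D_{j-1}$, the operator $D_{j-1}d_j-d_j\tilde v$ is $\OO$-linear. Its image lies in that of $d_j$: for $j=1$ because $\tilde v$ preserves the ideal of $X$, and for $j>1$ because $d_{j-1}D_{j-1}d_j=D_{j-2}d_{j-1}d_j=0$. By Theorem~B it equals $d_jM_j$ for some $M_j$, as required.

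Let $n_j$ be the rank of $E_j$. For $r\in(\varepsilon,R)$, consider the complex of Hilbert spaces
\begin{gather*}
 C^r_j=\HH^{N-1}(B_r)^{n_j}\oplus\HH^N(B_r)^{n_{j-1}},\\
 \delta_r(x,y)=\bigl(dx+(D-c)y,\,-dy\bigr).
\end{gather*}
After rescaling to the unit ball, the spaces are independent of $r$ and $\delta_r$ is norm continuous in $r$. Identify the summands with copies of $\HH^0$ by $\Lambda^{N-1}$ and $\Lambda^N$. By \eqref{eq:toeplitz}, $\delta_r$ becomes a compact perturbation of the Toeplitz operator with symbol
\[
 (x,y)\longmapsto\bigl(d(rz)x+r^{-2}\alpha(rz)y,\,-d(rz)y\bigr),
 \qquad z\in S_1 .
\]
The terms $M_j-c$ do not appear, because they factor through the compact inclusion $\HH^N\subset\HH^{N-1}$. Up to the positive factor $r^{-2}$, this symbol is the differential of the exact complex $\sigma|_{S_r}$.

It follows that $\delta_r+\delta_r^*$ has invertible symbol and is Fredholm. Since $\delta_r^2=0$, there is an orthogonal decomposition
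\[
 C^r=\mathcal K^r\oplus\operatorname{im}\delta_r\oplus\operatorname{im}\delta_r^*,
 \qquad \mathcal K^r=\ker(\delta_r+\delta_r^*),
\]
and the finite-dimensional graded space $\mathcal K^r$ represents the homology of $C^r$. The symbol of $\delta_r+\delta_r^*:C^r_{\mathrm{even}}\to C^r_{\mathrm{odd}}$ represents the class of $\sigma$. Lemma~\ref{lem:symbol} shows that its index is zero, that is,
\begin{equation}\label{eq:euler}
 \sum_j(-1)^j\dim\mathcal K^r_j=0 .
\end{equation}

Choose $r\in(\varepsilon,R)$ at which $\dim\mathcal K^r$ is minimal. This dimension is upper semicontinuous, hence constant near $r$. The orthogonal projections $P_{r'}$ onto $\mathcal K^{r'}$ are therefore norm continuous at $r'=r$. We claim that $\mathcal K^r_j=0$ for $j\ge1$.

Form the same complex with $\OO(B_r)$ in place of both Hilbert spaces. By Theorem~B, the sections of $E$ over $B_r$ resolve $\OO(W_r)$. This new complex thus has no homology in degrees above one, and its first homology is the kernel of $v-c$ on $\OO(W_r)$, which is zero. So an element $\xi\in\mathcal K_j^r$ with $j\ge1$ is the boundary of a chain holomorphic on $B_r$. For $r'<r$ that chain restricts to an element of $C^{r'}$. The restriction $\xi_{r'}$ of $\xi$ is then a boundary in $C^{r'}$, and $P_{r'}\xi_{r'}=0$. On the unit ball, restriction is the dilation $u(z)\mapsto u(r'z/r)$, which tends strongly to the identity as $r'\uparrow r$. Hence $\xi=P_r\xi=0$, proving the claim.

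Now \eqref{eq:euler} gives $\mathcal K_0^r=0$. Every element of $\HH^{N-1}(B_r)$ therefore has the form $d_1x+(\tilde v-c)y$ with $y\in\HH^N(B_r)$. As $d_1x$ vanishes on $W_r$, the map in the statement is surjective. We have already seen that it is injective.
\end{proof}

\section{From the resolvent to the spectrum}\label{sec:spectrum}

Fix $r$ and $c$ as in Lemma~\ref{lem:resolvent}. Let $A$ be the space of functions $u\in\OO(W_r)$ such that $v^ju\in\HH^N(W_r)$ for all $j\ge0$, and put
\[
 A_\mu=\bigcup_{j\ge1}\ker\bigl((v-\mu)^j|_A\bigr),\qquad
 \Sigma=\{\mu\in\C: A_\mu\ne0\}.
\]
By the Leibniz rule, $A$ is an algebra and $A_\mu A_\nu\subset A_{\mu+\nu}$.

\begin{lemma}\label{lem:spectrum}
The following statements hold.
\begin{enumerate}
\item[(i)] The set $\Sigma$ has no accumulation point in $\C$, and $A_0=\C$.
\item[(ii)] Let $Q=\prod_q\OO_{X,q}/\m_q^j$, where $j\ge1$ and $q$ runs over finitely many distinct zeros of $v$ in $W_r$. The jet map sends $A_\mu$ onto the generalized $\mu$-eigenspace $Q_\mu$ of $v$ in $Q$.
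\item[(iii)] Every nonzero $\mu\in\Sigma$ is a positive multiple of a value of $\alpha$ on $L_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the inclusion $\HH^N(W_r)\subset\HH^{N-1}(W_r)$ followed by $(v-c)^{-1}$. It is a compact operator on $\HH^N(W_r)$. The identity $vG=1+cG$ shows that $\bigcap_j\operatorname{im}G^j\subset A$. Thus $A$ contains the generalized eigenspaces of $G$ for nonzero eigenvalues. On $A$, the operators $G$ and $v-c$ are mutually inverse. Hence $A_c=0$, and for $\mu\ne c$ the space $A_\mu$ is the generalized eigenspace of $G$ for $(\mu-c)^{-1}$. By the Riesz theory of compact operators, each $A_\mu$ is finite-dimensional and $\Sigma$ has no accumulation point. An element of the finite-dimensional algebra $A_0$ satisfies a polynomial equation, so it is constant on the connected reduced space $W_r$. This proves (i).

The jet map $\pi:\OO(W_r)\to Q$ commutes with $v$. Its restriction to $\HH^N(W_r)$ is continuous, being induced by the ambient jet map, and it is surjective by polynomial interpolation. From $(v-c)\pi G=\pi$ we see that $v-c$ is invertible on $Q$ and that $\pi G=(v-c)^{-1}\pi$. In particular $Q_c=0$. For $\mu\ne c$, take the Riesz decomposition $\HH^N(W_r)=A_\mu\oplus A'$, where $G-(\mu-c)^{-1}$ is bijective on $A'$. Then $\pi(A_\mu)\subset Q_\mu$. The finite-dimensional space $\pi(A')$ is invariant under $v$, and $v-\mu$ is surjective on it, so it lies in $\bigoplus_{\nu\ne\mu}Q_\nu$. Surjectivity of $\pi$ gives (ii).

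For (iii), choose $u\ne0$ with $vu=\mu u$. Its germ at $p$ is nonzero, so $|u|$ attains a positive maximum on $X\cap\overline B_\varepsilon$, say at $x$. The local complex flow $\varphi_t$ of $v$ satisfies
\[
 u(\varphi_t(x))=e^{\mu t}u(x),\qquad
 |\varphi_t(x)|^2=|x|^2+2\re\bigl(t\alpha(x)\bigr)+O(|t|^2).
\]
As $\mu\ne0$, the first equality forces $x\in L_\varepsilon$. The two together show that $\re(t\mu)\le0$ whenever $\re(t\alpha(x))<0$. Hence $\mu$ is a positive multiple of $\alpha(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Lemma~\ref{lem:zero} gives a zero $p\in Y$, and $(X,p)\cong(X,0)$. If $q\in W_r$ were a second zero, $v$ would act as zero on $\OO_{X,p}/\m_p\times\OO_{X,q}/\m_q$. By Lemma~\ref{lem:spectrum}, $A_0=\C$ would map onto this two-dimensional space. This proves (a).

Now take $Q=\OO_{X,p}/\m_p^2=\C\oplus\m_p/\m_p^2$. Since $Q_0$ is the image of $A_0=\C$, no $\lambda_i$ is zero. Lift a basis of generalized eigenvectors of $\m_p/\m_p^2$ to functions $w_i\in A_{\lambda_i}$. Then $\lambda_i\in\Sigma$, and (b) follows from Lemma~\ref{lem:spectrum}(iii).

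The $w_i$ generate $\m_p$, so they embed $(X,p)$ in $(\C^m,0)$. Let $I$ be the ideal of the image, and put $V_\ell=\sum_i\ell(\lambda_i)w_i\partial_{w_i}$. On $\OO_{X,p}/\m_p^j$, consider the operator that multiplies the generalized $\mu$-eigenspace of $v$ by $\ell(\mu)$, for each $\mu$. The monomial $w^a$ lies in $A_\mu$ with $\mu=\sum_ia_i\lambda_i$, and $\ell(\mu)=\sum_ia_i\ell(\lambda_i)$. Therefore the map $\OO_{\C^m,0}\to\OO_{X,p}/\m_p^j$ intertwines $V_\ell$ with this operator. If $g\in I$, it follows that $V_\ell g$ restricts to an element of $\bigcap_j\m_p^j=0$. This proves (c).

For (d), let $\ell$ be the identity, or let $\ell=\re$ if $v$ is real transversal. In both cases
\begin{equation}\label{eq:gap}
 \inf\{|\ell(\mu)|:\mu\in\Sigma,\ \mu\ne0\}>0 .
\end{equation}
In the first case this is Lemma~\ref{lem:spectrum}(i). In the second we also use (iii) and the positive lower bound for $|\re\alpha|/|\alpha|$ on the compact link.

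Let $J=\{i:w_i|_Z\not\equiv0\}$. Suppose that $\sum_{i\in J}t_i\ell(\lambda_i)=0$, with $t_i\ge0$ and $\sum_it_i=1$. Given $0<\eta<1/m$, Dirichlet's approximation theorem provides integers $n\ge1$ and $a_i$ with $|nt_i-a_i|<\eta$ for $i\in J$. The $a_i$ are nonnegative and not all zero. The function $w^a$ vanishes at $p$, and it is nonzero because $Z$ is irreducible. So it is not constant, and $\mu=\sum_ia_i\lambda_i$ belongs to $\Sigma\setminus\{0\}$. But $|\ell(\mu)|\le\eta\sum_i|\ell(\lambda_i)|$, which contradicts \eqref{eq:gap} for small $\eta$. Thus $0$ is not in the convex hull of the $\ell(\lambda_i)$, $i\in J$, and (d) follows.
\end{proof}

\section{From the spectrum to weighted homogeneity}

The next statement is the diagonal case of \cite[Lemma~3]{MS2}. We repeat the argument, which in this case needs no formal coordinates.

\begin{lemma}\label{lem:grading}
If $V=\sum_ib_iw_i\partial_{w_i}$ is tangent to a germ in $(\C^m,0)$ and all $b_i$ are positive real numbers, then the germ is weighted homogeneous.
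\end{lemma}

\begin{proof}
Let $I$ be the ideal of the germ. On each jet space, the projections onto the eigenspaces of $V$ are polynomials in $V$. By Krull's theorem, $I$ therefore contains the $b$-homogeneous parts of its elements and is generated by finitely many of them. These generators are polynomials, since the weights are positive. The real weight vectors for which they are all homogeneous form a subspace of $\R^m$ defined over $\Q$. It contains $b$, so it contains a vector of positive integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Euler field for positive weights $b_i$ has $\alpha=\sum_ib_i|z_i|^2$. Thus \eqref{item:wh} implies \eqref{item:real}, which clearly implies \eqref{item:complex}. For the converse statements we apply Theorem~\ref{thm:field}; by part (a), it suffices to consider $(X,p)$.

Assume \eqref{item:real}. The field $\sum_i(\re\lambda_i)w_i\partial_{w_i}$ is tangent to $X$ by (c), hence to each irreducible component $Z$. By (d), it agrees on $Z$, up to sign, with $V=\sum_i|\re\lambda_i|\,w_i\partial_{w_i}$. So $V$ is tangent to every component, and therefore to $X$. Its weights are positive by (b), and Lemma~\ref{lem:grading} gives \eqref{item:wh}.

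Assume \eqref{item:complex}, with $X$ irreducible or a hypersurface, and $n=\dim X\ge2$. There are no one-dimensional components, so the field is untwisted. If all the $\lambda_i$ lie in one open half-plane, choose a linear form $\ell:\C\to\R$ that is positive on them, and apply (c) and Lemma~\ref{lem:grading}. By (d), this covers irreducible germs, since no $w_i$ vanishes identically on $X$. In the remaining case $X$ is a hypersurface, so it has pure dimension $n$ and $m\le n+1$. By (d), each of its components lies in a coordinate hyperplane of $\C^m$, and hence equals that hyperplane. Then $X$ is defined by a monomial, and \eqref{item:wh} holds.

Finally, a complex transversal field restricts to a complex transversal field on each irreducible component. The last assertion thus follows from the irreducible case.
\end{proof}

For reducible germs, Theorem~\ref{thm:field} also tells us exactly what \eqref{item:complex} means.

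\begin{corollary}\label{cor:linear}
A reduced germ whose components all have dimension at least two satisfies \eqref{item:complex} if and only if it has an embedding in which some field $\sum_i\lambda_iw_i\partial_{w_i}$ is tangent to it and, for every component $Z$, the $\lambda_i$ with $w_i|_Z\not\equiv0$ lie in an open half-plane. Such a field is complex transversal to every small link.
\end{corollary}

\begin{proof}
Necessity is given by Theorem~\ref{thm:field}, with $\ell$ the identity. Conversely, such a field has $\alpha=\sum_i\lambda_i|w_i|^2$, and this function maps $Z\setminus\{0\}$ into an open half-plane.
\end{proof}

\begin{example}\label{ex:hexagon}
Index the coordinates of $\C^6$ by $\Z/6$. In the coordinate subspace of $x_{j-1},x_j,x_{j+1}$, let $X_j$ be the surface
\[
 x_j(x_j-x_{j-1}x_{j+1})=0 .
\]
Let $X$ be the union of the six $X_j$ and the $(x_0,x_1)$-plane. Its components are smooth surfaces, joined along the coordinate axes, and its link is connected. For $\zeta=e^{i\pi/3}$ we have $\zeta^j=\zeta^{j-1}+\zeta^{j+1}$, so $\sum_j\zeta^jx_j\partial_{x_j}$ is tangent to $X$. Three consecutive powers of $\zeta$ lie in an open half-plane. By Corollary~\ref{cor:linear}, this field is complex transversal to every small link.

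However, $X$ is not weighted homogeneous. Any field $\xi$ on $(X,0)$ is tangent to the $(x_{j-1},x_{j+1})$-planes, which are components, and hence to the six axes, which are intersections of these planes. So $\xi$ vanishes at $0$ and has diagonal linear part, with entries $b_j$, say. Write $(x,y,z)=(x_{j-1},x_{j+1},x_j)$ and extend $\xi|_{X_j}$ to $\C^3$. Tangency to the two components of $X_j$ gives $\xi(z)=gz$ and $\xi(z-xy)=h(z-xy)$, with $g$ and $h$ holomorphic. The linear terms of the second equation give $h(0)=b_j$. On $z=0$ it reads $\xi(xy)=hxy$, whence $h(0)=b_{j-1}+b_{j+1}$. Summing $b_j=b_{j-1}+b_{j+1}$ over $j$ shows that the linear part of $\xi$ has trace zero. An Euler field with positive weights would have positive trace.
\end{example}

\subsection*{AI declaration}
This note was written by Claude, an AI system made by Anthropic. It has not been checked by a human referee.

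\end{document}
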